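\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\tmax}{T_{\max}}
\newcommand{\sfa}{\mathsf a}
\newcommand{\hs}{\hat\sigma}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mc}{\mathcal}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setkomafont{title}{\normalfont\Large}
\title{Infinite-time collapse in fully parabolic quasilinear Keller--Segel systems with unbounded sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
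We study radial solutions of the Neumann problem for
\begin{align}\tag{$\star$}
\begin{cases}
u_t=\nabla\cdot\big((u+1)^{m-1}\nabla u-u(u+1)^{q-1}\nabla v\big),\\
v_t=\Delta v-v+u
\end{cases}
\end{align}
in a ball in $\R^n$. In the supercritical range, blow-up in infinite time has so far been found only for bounded sensitivities, that is, for $q\le0$.

We show that it occurs for every $q\in(0,1)$. If $n\ge4$ and $q-1\le m<\frac{n-4}{n-2}(1-q)$, then at each mass there is an open set of radial initial data whose solutions are global and converge to a Dirac measure, while their energy tends to $-\infty$. The mass sits on a thin spherical shell, whose radius we determine up to constant factors. It decays algebraically if $m>q-1$, and logarithmically on the line $m=q-1$, which is the critical line of the one-dimensional problem.

The restriction $q<1$ is optimal. We also prove that the upper bound on $m$ is sharp, up to equality, if $q<\frac2n$.\\
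\textbf{Key words:} chemotaxis; infinite-time blow-up; collapsing shell; quasilinear parabolic problems\\
\textbf{AMS Classification (2020):} 35B44 (primary); 35B33, 35B40, 35K59, 92C17 (secondary)
\end{abstract}

\section{Introduction}
In the chemotaxis model
\begin{align}\label{system}
\begin{cases}
u_t=\nabla\cdot\big(D(u)\nabla u-S(u)\nabla v\big)&\text{in }\Omega\times(0,T),\\
v_t=\Delta v-v+u&\text{in }\Omega\times(0,T),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0,\ v(\cdot,0)=v_0&\text{in }\Omega,
\end{cases}
\end{align}
cells of density $u$ are attracted by a signal $v$ which they secrete. The coefficients $D$ and $S$ account for the effect of crowding on their motion (\cite{PH}). We take $\Omega=B_R(0)\subset\R^n$ and
\begin{align}\label{DS}
D(\xi)=(\xi+1)^{m-1},\qquad S(\xi)=\xi(\xi+1)^{q-1}\qquad\text{for }\xi\ge0.
\end{align}

For $m-q>\frac{n-2}n$, all solutions are global and bounded (\cite{TW}, \cite{ISY}). In the supercritical case $m-q<\frac{n-2}n$ with $n\ge2$, unbounded solutions are detected in \cite{W10} by means of the nonincreasing energy
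\begin{align*}
\mc F(u,v)\defs\frac12\int_\Omega|\nabla v|^2+\frac12\int_\Omega v^2-\int_\Omega uv+\int_\Omega G(u),\qquad G(\xi)\defs\int_1^\xi\!\int_1^{\xi'}\frac DS .
\end{align*}
That argument does not tell whether the blow-up time is finite. It is infinite if $q\le0$, since then every solution is global (\cite{W19}; see \cite{L} and \cite{W17} for related systems). If $\max\{m,q\}\ge1$, then $-\mc F$ satisfies a superlinear differential inequality along radial solutions, so that these blow up in finite time once their energy is sufficiently negative (\cite{CS12}, \cite{CS14}, \cite{CS15}, extending \cite{W13}). Cao and Fuest \cite{CF25} have carried this method over to a part of the range $\max\{m,q\}<1$, $q>0$. For a parabolic--elliptic simplification, finite-time blow-up is known for all supercritical exponents with $q>0$ (\cite{WD}).

This suggests that the sign of $q$ decides how a supercritical aggregate forms. Infinite-time aggregation with $q>0$ is known as a threshold phenomenon at a critical mass (\cite{BCM}), but we are not aware of any global unbounded solution of \eqref{system}, \eqref{DS} with supercritical exponents and $q>0$. We therefore ask:
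\begin{center}
\emph{If the sensitivity grows like a positive power, must a supercritical collapse\\ be completed in finite time?}
\end{center}

The answer is negative, and the reason is one-dimensional. In an interval, the critical line is $m=q-1$, and Cao and Fuest \cite{CF26}, following Cie\'slak and Fujie \cite{CFu}, have shown in a number of cases that no amount of mass produces blow-up on this line. A thin spherical shell is locally one-dimensional. For $m\ge q-1$ it can thus become very dense without blowing up, and for $q<1$ a dense shell is nearly immobile.

Throughout, we assume that
\begin{align}\label{init}
u_0,v_0\in C^\infty(\overline\Omega)\text{ are positive and radially symmetric, with }\partial_\nu u_0=\partial_\nu v_0=0\text{ on }\partial\Omega.
\end{align}

\paragraph{Collapse in infinite time.}
Our main result concerns the supercritical exponents
\begin{align}\label{range}
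n\ge4,\qquad 0<q<1,\qquad q-1\le m<\frac{n-4}{n-2}(1-q).
\end{align}
If $m>q-1$, we set
\begin{align}\label{nu}
\nu\defs\frac{(n-4)(1-q)-(n-2)m}{m-q+1}=\frac{(2n-6)(1-q)}{m-q+1}-(n-2)>0.
\end{align}

\begin{theorem}\label{th:main}
Assume \eqref{range} and let $R,M>0$. There are $K>1$ and $r_\star>0$ with the following property. Suppose that $r_0\in(0,r_\star)$ and that $u_0,v_0$ satisfy \eqref{init}, $\int_\Omega u_0=M$ and
\begin{align}\label{shell}
u_0\le r_0^K\quad\text{outside }\{r_0<|x|<r_0+r_0^K\},\qquad\|\Delta v_0-v_0+u_0\|_{L^\infty(\Omega)}\le1.
\end{align}
Then the classical solution $(u,v)$ of \eqref{system} is global, and there are $C>0$ and a nonincreasing function $\rho\colon[0,\infty)\to(0,R)$ such that:
\begin{enumerate}
\item For all large $t$,
\begin{alignat*}{2}
C^{-1}t^{-\frac1\nu}&\le\rho(t)\le Ct^{-\frac1\nu}&&\qquad\text{if }m>q-1,\\
C^{-1}(\ln t)^{-\frac1{2n-6}}&\le\rho(t)\le C(\ln t)^{-\frac1{2n-6}}&&\qquad\text{if }m=q-1.
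\end{alignat*}
\item For every $\eps>0$, we have $\int_{\{\rho(t)<|x|<(1+\eps)\rho(t)\}}u(\cdot,t)\to M$ as $t\to\infty$. In particular, $u(\cdot,t)\overset{*}{\rightharpoonup}M\delta_0$ and $\|u(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$.
\item As $t\to\infty$,
\[
\rho^{n-2}\|v\|_{L^\infty(\Omega)}\to\frac M{n(n-2)|B_1|}\qquad\text{and}\qquad\rho^{n-2}\mc F(u,v)\to-\frac{M^2}{2n(n-2)|B_1|}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item One may take $v_0=(1-\Delta)^{-1}u_0$. Among the data of mass $M$ satisfying \eqref{init}, those with \eqref{shell} form a set with nonempty interior in the topology of $C^0\times C^2$. The phenomenon is thus stable under radial perturbations.
\item For every $q\in(0,1)$ and $n\ge4$, the range \eqref{range} contains all $m\in[q-1,0)$. For supercritical exponents with $q\ge1$, the differential inequality in \cite{CS12}, \cite{CS15} shows that the energy of each global radial solution is bounded from below. Hence the condition $q<1$ cannot be relaxed.
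\item In the range \eqref{range}, no such differential inequality can hold along all radial solutions. This does not contradict the expectation in \cite{CF25} that \emph{some} solutions blow up in finite time. It shows that these cannot be singled out by their energy alone.
\end{enumerate}
\end{remark}

\paragraph{A new critical line.}
The exponent $\nu$ vanishes on the line $(n-2)m=(n-4)(1-q)$. At least for $q<\frac2n$, the behaviour changes there.

\begin{theorem}\label{th:sharp}
Let $n\ge3$, $0<q<\frac2n$ and $\frac{n-4}{n-2}(1-q)<m<\frac{n-2}n$, and suppose \eqref{init}. If the solution of \eqref{system} is global, then
\[
\lim_{r\searrow0}\ \sup_{t>0}\int_{B_r(0)}u(\cdot,t)=0.
\]
\end{theorem}

We leave open the line itself, its sharpness for $q\ge\frac2n$, the case $m<q-1$ and nonradial perturbations.

\paragraph{Main ideas.}
Consider a shell of radius $\rho$ around an almost empty core. In the core, $v$ is of order $\rho^{2-n}$ and, because the signal degrades, increases with $|x|$. The innermost portion of the shell, of mass $Z\sim\rho^2$, is therefore pushed \emph{outwards}. It is compressed to a density $u$ with $u^{m-q+1}\sim\rho^{6-2n}$ and, having mobility $u^{q-1}$, holds back the rest. This leads formally to $-(\rho^n)'\sim Zu^{q-1}\sim\rho^{n+\nu}$.

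Two difficulties arise in the proof. First, the outward force is weak and could be overturned by $v_t$. We bound the radial averages of $v_t$ from below by a comparison argument, and from above in a time-averaged sense. Second, sub- and supersolutions with prescribed speeds drift apart. We instead move both barriers by a feedback law, and only when a mass above $\frac32Z$ has reached the front. Such a mass turns out to attract the rest of the shell quickly.

Shells that collapse in \emph{finite} time are known for the parabolic--elliptic system with $m=q=1$ (\cite{HMV}, \cite{CGMN}). We use the mass accumulation function of \cite{JL} and Kruzhkov's doubling of variables \cite{Kr}. The feedback law is inspired by the squeezing of bistable fronts in \cite{Ch} and by the solution-dependent shifts in \cite{Le}.

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} provides general estimates for $v_t$. We construct the barriers in Section~\ref{sec:trap}, show in Section~\ref{sec:main} that they are never touched, which gives Theorem~\ref{th:main}, and prove Theorem~\ref{th:sharp} in Section~\ref{sec:sharp}.

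\section{Mass accumulation and the time derivative of the signal}\label{sec:prelim}
In this section, $n\ge3$, $q\in(0,1)$ and $m<\frac{n-2}n$, which covers both theorems. We fix $m'\in(m_+,\frac{n-2}n)$, where $m_+\defs\max\{m,0\}$, and set $\gamma\defs m-q+1$ and
\[
b(\xi)\defs(\xi+1)^{q-1},\qquad A(\xi)\defs\int_0^\xi D,\qquad P(\xi)\defs\int_0^\xi(\xi'+1)^{\gamma-1}\dd\xi'.
\]
Then $S(\xi)=\xi b(\xi)\le\xi^q$ and $P'(\xi)=\xi D(\xi)/S(\xi)$. The function $A$ is concave, with $A(\xi)\le C\xi^{m'}$. The function $P$ is unbounded precisely if $m\ge q-1$.

\begin{lemma}\label{lm:local}
Suppose \eqref{init}. There are $\tmax\in(0,\infty]$ and a unique solution of \eqref{system} with $u,v\in C^{2,1}(\overline\Omega\times[0,\tmax))$. It is smooth for $t>0$, positive and radially symmetric, and $\int_\Omega u$ is constant. If $\tmax<\infty$, then $u$ is unbounded.
\end{lemma}
\begin{proof}
This follows from \cite[Theorems 14.4, 14.6 and 15.5]{Am}, Schauder theory and the maximum principle; see also \cite{TW}.
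\end{proof}

We write $r=|x|$, $s=r^n$, $s_R=R^n$, $\sfa(s)\defs n^2s^{2-2/n}$ and $\mu\defs|B_1|^{-1}\int_\Omega u_0$, and define
\[
w(s,t)\defs\frac1{|B_1|}\int_{B_r}u,\qquad z(s,t)\defs\frac1{|B_1|}\int_{B_r}v,\qquad h\defs z+z_t.
\]
Then $w_s=u$, $z_s=v$, $w(0,t)=0$ and $w(s_R,t)=\mu$. Integrating \eqref{system} over $B_r$ gives
\begin{align}\label{eq:w}
-\sfa v_s=w-h,\qquad w_t=\sfa D(w_s)w_{ss}+S(w_s)(w-h).
\end{align}
By H\"older's inequality,
\begin{align}\label{eq:jensen}
\int_{s_1}^{s_2}S(u)\dd s\le(s_2-s_1)^{1-q}\big(w(s_2)-w(s_1)\big)^q.
\end{align}
Regarding $h$ as a given function, we set
\[
\mc P\varphi\defs\varphi_t-S(\varphi_s)\Big(\sfa\frac{P'(\varphi_s)}{\varphi_s}\varphi_{ss}+\varphi-h\Big).
\]
All barriers below are of class $C^1$, and piecewise $C^2$ in $s$. If such a $\varphi$ touches $w$ for the first time at an interior point, then at this point $\varphi_s=u>0$ and
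\begin{align}\label{eq:contact}
\mc P\varphi\ge0\ \text{ for contact from below},\qquad\mc P\varphi\le0\ \text{ for contact from above}.
\end{align}
Here either one-sided value of $\varphi_{ss}$ may be used. If $\varphi_s=\psi(\varphi)$, then $P'(\varphi_s)\varphi_{ss}/\varphi_s=(P\circ\psi)'(\varphi)$.

We view the averages $U\defs w/s$, $V\defs z/s$ and $H\defs V_t$ as radial functions on the ball of radius $R$ in $\R^N$, where $N\defs n+2$. They satisfy $h=s(V+H)$ and
\begin{align}\label{eq:H}
V_t=\Delta_NV-V+U,\qquad H_t=\Delta_NH-H+\frac nrA(u)_r+S(u)(U-V-H).
\end{align}
The Dirichlet heat kernel $\Gamma$ of this ball obeys
\[
|\nabla_y^i\Gamma(x,y,\tau)|\le CE_i(x-y,\tau),\qquad E_i(x,\tau)\defs\tau^{-\frac{N+i}2}\mathrm e^{-c|x|^2/\tau},\qquad i\in\{0,1\}
\]
(see \cite[Chapter IV, \S16]{LSU}; for large $\tau$, the left-hand side decays exponentially). Let $\mc G[f]$ be the solution of $\varphi_t=\Delta_N\varphi-\varphi+f$ with zero initial and boundary values. For radial $f$, $\vartheta\in(0,1]$ and $\ell\in\{\frac R2,\frac R4,\dots\}$, we put
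\[
[f]_{\ell,\vartheta}\defs\Big(\frac1\ell\int_\ell^{2\ell}|f|^{1/\vartheta}\dd r\Big)^\vartheta,\qquad[f]_\ell\defs[f]_{\ell,1}.
\]

\begin{lemma}\label{lm:kernel}
Let $i\in\{0,1\}$ and $i+\vartheta<2$. Then $E_i(\cdot,\tau)*|f|\le C\sum_\ell[f]_{\ell,\vartheta}K_\ell(r,\tau)$, where
\[
K_\ell(r,\tau)\defs\ell^{-i}\bigg\{\Big(\frac{\ell^2}\tau\Big)^{\frac{i+\vartheta}2}\mathbf 1_{\{\tau<\ell^2,\,r<4\ell\}}+\Big(\frac\ell{\ell+r+\sqrt\tau}\Big)^{N+i}\bigg\}.
\]
Moreover, $\int_0^\infty K_\ell\dd\tau\le C\ell^{2-i}\big(\frac\ell{\ell+r}\big)^n$.
\end{lemma}
\begin{proof}
We may assume that $f$ is supported in $\{\ell\le|y|\le2\ell\}$. If $\tau\ge\ell^2$ or $r\ge4\ell$, then $E_i(x-y,\tau)\le C(\ell+r+\sqrt\tau)^{-N-i}$ on this set, and $\int|f|\le C\ell^N[f]_{\ell,\vartheta}$. Otherwise, we use that the integral of $E_i(x-\cdot,\tau)$ over $\{|y|=r'\}$ is at most $C\tau^{-(1+i)/2}\mathrm e^{-c(r-r')^2/(2\tau)}$, and apply H\"older's inequality in $r'$. The last claim follows by integration.
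\end{proof}

For a parameter $\rho\in[0,R]$, we abbreviate $\jp r\defs\rho+r$ and $\lambda(r)\defs\ln(\mathrm e+\rho/r)$. Note that $r\lambda\le C\jp r$. Summation over $\ell$ in Lemma~\ref{lm:kernel} shows that, for $2<\alpha<n+2$ and uniformly in $\rho$,
\begin{align}\label{eq:G}
\sup_{t\le T}[f(\cdot,t)]_\ell\le\jp\ell^{-\alpha}\lambda(\ell)\ \text{ for all }\ell\qquad\Longrightarrow\qquad|\mc G[f]|\le C\jp r^{2-\alpha}\ \text{ for }t\le T.
\end{align}

In the next lemma, the lower bound for $H$ is of smaller order than the bound for $V$.

\begin{lemma}\label{lm:H}
Let $\kappa\in(0,2)$ and $K_0>0$. There are $\eta\in(0,1)$ and $C>0$, depending only on $n,m,q,R,\mu,\kappa$ and $K_0$, with the following property. If $\rho\in[0,R]$, $T<\tmax$, $|v_t(\cdot,0)|\le K_0$ and
\[
U\le K_0\jp r^{-n},\qquad[S(u)]_\ell\le K_0\jp\ell^{-\kappa}\qquad\text{for all $r$, $\ell$ and }t\le T,
\]
then for $t\le T$,
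\begin{gather}
v+V\le C\jp r^{2-n},\qquad|h|\le Cs\jp r^{2-\kappa-n}\lambda\le C\jp r^{2-\kappa},\label{eq:crude}\\
-C\jp r^{2-n+\eta}\lambda\le H\le C\jp r^{2-n+\eta}\lambda+\mc G[S(u)U].\label{eq:fine}
\end{gather}
\end{lemma}
\begin{proof}
We have $H(R,t)=\mathrm e^{-t}H(R,0)$, so $|H|\le K_0$ on the parabolic boundary, and $V(R,t)=U(R,t)-H(R,t)\le C$. Moreover,
\[
-\Delta_N(\rho^2+r^2)^{-\frac{n-2}2}\ge2(n-2)(\rho^2+r^2)^{-\frac n2}.
\]
Elliptic comparison at $t=0$, followed by parabolic comparison, gives $V\le C\jp r^{2-n}$.

Let $H_1$ solve $\partial_tH_1=\Delta_NH_1-H_1+\frac nrA(u)_r$ with the initial and boundary values of $H$. In $\R^N$,
\[
\frac1rA(u)_r=\nabla\cdot\Big(\frac{xA(u)}{r^2}\Big)-\frac{nA(u)}{r^2},
\]
and $[A(u)]_{\ell,m'}\le C[u]_\ell^{m'}\le CU(2\ell)^{m'}$. Lemma~\ref{lm:kernel} with $\vartheta=m'$ therefore yields
\[
|H_1|\le K_0+C\sum_\ell\jp\ell^{-nm'}\Big(\frac\ell{\ell+r}\Big)^n\le C\jp r^{-nm'}\lambda.
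\]
The function $H_2\defs H-H_1$ vanishes on the parabolic boundary and solves
\[
\partial_tH_2-\Delta_NH_2+(1+S(u))H_2=S(u)(U-V-H_1).
\]
As $S(u)$, $U$ and $V$ are nonnegative, comparison shows that
\[
-\mc G[S(u)(V+|H_1|)]\le H_2\le\mc G[S(u)(U+|H_1|)].
\]
With $\eta\defs\min\{\frac12,2-\kappa,n-2-nm'\}$ we have $[S(u)(V+|H_1|)]_\ell\le C\jp\ell^{\eta-n}\lambda(\ell)$. Thus \eqref{eq:G} gives \eqref{eq:fine}. It also gives $\mc G[S(u)U]\le C\jp r^{2-\kappa-n}$, and hence the bound for $h$. Finally, $|v_r|\le Cr\jp r^{-n}\lambda$ by \eqref{eq:w}. Together with $\int_\Omega v\le C$, this bounds $v$.
\end{proof}

\section{A moving trap for the shell}\label{sec:trap}
In this section and the next, we assume \eqref{range} and fix $R$ and $M$. If $\gamma=0$, we choose $\theta\in(2q,2)$. If $\gamma>0$, we choose a small $\theta\in(0,\min\{\frac\nu2,2\})$. Since $n(n-4)<(n-2)^2$, in both cases we can ensure that
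\begin{align}\label{eq:theta}
\theta+\frac{(n+\theta)m_+}{1-q}<n-2.
\end{align}
For small $\rho>0$, we introduce
\begin{gather*}
\sigma\defs\rho^n,\qquad Z\defs\frac{\mu\rho^2}{n(n-2)},\qquad\Lambda\defs\frac{Z^2}{\sfa(\sigma)},\qquad j\defs\rho^\theta\sigma,\\
d\defs j^{\frac1{1-q}}Z^{-\frac q{1-q}},\qquad\delta\defs\frac dj,\qquad F(x)\defs j^{\frac1q}x^{-\frac{1-q}q}\quad(x>0).
\end{gather*}
In the variable $s$, the trap will have width of order $d$, and $\delta$ is the time needed to cross it at speed $j$.

Positive constants $c,C$ depend only on $n,m,q,R,M$ unless stated otherwise, and $f\asymp g$ means $cg\le f\le Cg$. The symbol $o(\cdot)$ refers to $\rho\to0$ and is uniform in the solution, in space and in time. We always take $\rho$ sufficiently small. Directly from the definitions, \eqref{nu} and \eqref{eq:theta},
\begin{gather}
F(d)=Z,\qquad Z^qd^{1-q}=j,\qquad\delta=(d/Z)^q=o(1),\qquad\Lambda\asymp\rho^{6-2n},\label{eq:scales}\\
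(Z/d)^\gamma=o(\Lambda),\qquad\sfa(\sigma)A(\mu/d)=o(j).\label{eq:diff}
\end{gather}
We also note that $\gamma<2(1-q)$.

We first construct the upper barrier. Fix a smooth $\Psi\colon[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$, with
\[
\Psi(\xi)=\tfrac9{10}\xi-\tfrac12\xi^2\quad\text{for }\xi\le\tfrac85,\qquad\Psi(\xi)=\xi^2\quad\text{for }\xi\ge2.
\]
Then $\Psi(\xi)\asymp\xi+\xi^2$ and $\xi|\Psi'(\xi)|\le C\Psi(\xi)$. We define $\phi$ and $\hs$ by
\[
P(\phi(y))=P(\rho^{-3/2})+\Lambda\Psi(y/Z)\quad(y\ge0),\qquad\hs\defs\sigma+\int_0^\mu\frac{\dd y}{\phi(y)},
\]
and $Y\colon[\sigma,\hs]\to[0,\mu]$ by $Y_s=\phi(Y)$, $Y(\sigma)=0$. With $g(\xi)\defs1+\frac12(1-\xi)^2$, let
\[
\overline w(s;\sigma)\defs\begin{cases}\rho^{-3/2}s\,g(r/\rho),&0\le s\le\sigma,\\ \rho^{n-3/2}+Y(s),&\sigma\le s\le\hs.\end{cases}
\]
The two pieces agree to first order at $s=\sigma$.

\begin{lemma}\label{lm:profile}
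\begin{enumerate}
\item There is a function $\omega$, of the form $C\rho^\nu$ if $\gamma>0$ and $\exp(-c\rho^{6-2n})$ if $\gamma=0$, such that $2b(\phi(y))\big(Z|\Psi'(y/Z)|+y\big)<\omega\sigma/n$ for $y\ge Z$. In particular, $\omega\sigma=o(j)$.
\item We have $\hs=(1+o(1))\sigma$ and $\partial_\sigma\hs=1+o(1)$.
\item We have $\partial_\sigma\overline w\le0$ on $[0,\sigma]$ and $\partial_\sigma\overline w\le-\overline w_s/n$ on $[\sigma,\hs]$.
\item We have $\overline w\le2\rho^{n-3/2}+CF(\hs-s)$ on $[0,\hs)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\xi=y/Z$. If $\gamma>0$, then $b(\phi)\le C(\Lambda(\xi+\xi^2))^{-(1-q)/\gamma}$ and $Z\Lambda^{-(1-q)/\gamma}\asymp\rho^{n+\nu}$. Since $2(1-q)>\gamma$, this gives (i). The monotone function $y(\Lambda\xi)^{-(1-q)/\gamma}$ is of order $\rho^{n+(\nu+n-4)/2}$ at $y=\rho^{n-1}$ and of order $\rho^{n+\nu}$ at $y=Z$. As $\theta<\frac\nu2$, we obtain
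\begin{align}\label{eq:steep}
y\,b(\phi(y))\le j\qquad\text{for }y\ge\rho^{n-1}.
\end{align}
If $\gamma=0$, both (i) and \eqref{eq:steep} follow from $b(\phi)\le\exp(-c\Lambda(\xi+\xi^2))$.

If $Y(s)\ge\rho^{n-1}$, then \eqref{eq:steep} gives $\hs-s=\int_Y^\mu\phi^{-1}\le Cj^{1/(1-q)}Y^{-q/(1-q)}$. This proves (iv). Using $\phi\ge\rho^{-3/2}$, the bound $\phi^{-1}\ln\phi\le Cb(\phi)$ and \eqref{eq:steep}, we further get
\[
\int_0^\mu\frac{\ln\phi}\phi\dd y\le C(\rho^{n+1/2}+j)|\ln\rho|=o(\sigma).
\]
Now $\sigma|\partial_\sigma P(\phi)|\le CP(\phi)\le C\phi P'(\phi)\ln\phi$, so that $\int_0^\mu|\partial_\sigma(1/\phi)|\dd y=o(1)$. This yields (ii). Differentiating $s=\sigma+\int_0^Y\phi^{-1}$ gives $\partial_\sigma Y=-(1+o(1))\phi(Y)$, while
\[
\partial_\sigma\rho^{n-3/2}=(1-\tfrac3{2n})\rho^{-3/2}\le(1-\tfrac3{2n})\phi(Y).
\]
Hence (iii) holds on $[\sigma,\hs]$. On $[0,\sigma]$ it follows from $\frac32g+\xi g'>0$.
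\end{proof}

With a constant $L_0\ge1$, to be fixed in Lemma~\ref{lm:trapped}, the lower barrier is
\[
\underline w(s;\sigma)\defs\mu-F(s-\hs-3d)-j^{\frac1q}\big(\mathrm e^{L_0s_R}-\mathrm e^{L_0s}\big),\qquad\hs+3d<s\le s_R.
\]
The constants $c,C$ will not depend on $L_0$, but the required smallness of $\rho$ may.

Now let $u_0,v_0$ be as in Theorem~\ref{th:main}. Fix a Lipschitz function $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac32]$ and $\chi=1$ on $[\frac85,\infty)$. We let $\sigma$, and with it all of the above quantities, depend on time according to
\begin{align}\label{eq:feedback}
\sigma'=-\omega\sigma\,\chi\Big(\frac{w(\hs,t)}Z\Big),\qquad\hs(0)=r_0^n.
\end{align}
This defines a positive, nonincreasing function $\sigma\in C^1([0,\tmax))$ with $\sigma(t)\ge\sigma(0)\mathrm e^{-t}$. We shall use two consequences of Lemma~\ref{lm:profile}. If $r_\star$ is small, any given power of $\rho(t-\tau)/\rho(t)$ is at most $\mathrm e^{\tau/4}$. Moreover, during a time of order $\delta$, both $\sigma$ and $\hs$ change by $o(d)$.

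We call the solution \emph{trapped on $[0,T]$} if $T<\tmax$ and, for all $t\le T$,
\begin{align}\label{eq:trap}
U\le\overline w/s\quad\text{on }[0,\hs],\qquad w\ge\underline w\quad\text{on }(\hs+3d,s_R].
\end{align}
We choose $K$ so large that, at $t=0$, $r_0^K\le j^{1/q}$ and $(r_0+r_0^K)^n\le\hs+d$. Then both inequalities in \eqref{eq:trap} are strict at $t=0$, and
\begin{align}\label{eq:start}
w(\hs+d,0)\ge\mu/2.
\end{align}
For a trapped solution,
\begin{align}\label{eq:ends}
w(\sigma)\le\rho^{n-3/2},\qquad w(\hs-d)\le CZ,\qquad w(\hs+4d)\ge\mu-2Z.
\end{align}

We next show that $h$ is essentially equal to $Z$ on the shell.

\begin{lemma}\label{lm:signal}
Suppose that the solution is trapped on $[0,T]$. Then for $t\le T$, \eqref{eq:crude} holds with $\kappa=2q$ and $\rho=\rho(t)$, and
\begin{gather}
\int_0^{s_R}\frac{|w-h-\mu\mathbf 1_{\{s>\sigma\}}|}{\sfa}\dd s=o(\rho^{2-n}),\qquad v=\frac Z\sigma\Big(\min\big\{1,(\sigma/s)^{1-\frac2n}\big\}+o(1)\Big),\label{eq:v}\\
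\frac s\sigma Z\big(1-o(1)-C\rho^\eta\lambda\big)\le h\le\Big(\frac{11}{10}+k(t)\Big)Z\qquad\text{for }s\le\hs+10d.\label{eq:h}
\end{gather}
Here $k\ge0$ is continuous, $k\equiv0$ if $\gamma=0$, and
\begin{align}\label{eq:k}
\int_{t_1}^{t_2}k\le C\rho(t_1)^\theta\big(t_2-t_1+\delta(t_1)\big)\qquad\text{if }0\le t_1\le t_2\le T\text{ and }\sigma(t_2)\ge\tfrac12\sigma(t_1).
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: the size of $S(u)$.} Let $I\defs[\hs-d,\hs+4d]$. We divide $(0,\hs-d)$ dyadically according to the size of $\hs-s$, and $(\hs+4d,s_R)$ according to that of $s-\hs-3d$. This produces at most $C|\ln\rho|$ intervals. On the left of $I$ we use Lemma~\ref{lm:profile}(iv). On the right, $\mu-w\le\rho^{-\theta/4}F(s-\hs-3d)$. As $x^{1-q}F(x)^q=j$, \eqref{eq:jensen} gives
\begin{align}\label{eq:S}
\int_0^{\hs-d}S(u)\dd s\le C\sigma\rho^{-\frac{3q}2},\qquad\int_IS(u)\dd s\le CjZ^{-q},\qquad\int_{\hs+4d}^{s_R}S(u)\dd s\le\sigma\rho^{\frac\theta2}.
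\end{align}
For $r\le\rho$ we have $U\le2\rho^{-3/2}$, and so $[S(u)]_\ell\le C\rho^{-3q/2}$ for $2\ell\le\rho$. Altogether, $U\le C\jp r^{-n}$ and $[S(u)]_\ell\le C\jp\ell^{-2q}$. Since $\rho$ is nonincreasing, Lemma~\ref{lm:H} applies on $[0,t]$ with the constant parameter $\rho(t)$ and $\kappa=2q$.

\emph{Step 2: the signal.} By \eqref{eq:crude},
\[
\int_0^{s_R}\frac{|h|}\sfa\dd s\le C\int_0^Rr\jp r^{2-2q-n}\lambda\dd r=o(\rho^{2-n}).
\]
Together with \eqref{eq:ends}, $\hs+4d=(1+o(1))\sigma$ and the bound for $U$ in the core, this gives the first part of \eqref{eq:v}. The second follows from \eqref{eq:w}, $v(R)\le C$ and $\int_\sigma^\infty\mu/\sfa=Z/\sigma$. In particular, $V=(1+o(1))Z/\sigma$ for $s\le\hs+10d$. The lower bound in \eqref{eq:h} now results from \eqref{eq:fine}.

\emph{Step 3: the upper bound.} We split the source in $\mc G[S(u)U]$ into three parts. On the left of $I$, we have $U\le C\jp r^{2-n}$, so that this part contributes at most $C\jp r^{2-n+\eta}$ by \eqref{eq:G}. By \eqref{eq:S} and \eqref{eq:G}, the part on the right of $I$ contributes at most $C\jp r^{2-n+\theta/2}$. For the remaining part, let
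\[
\Phi(t)\defs\frac1j\int_IS(u)w\dd s,
\]
extended by zero to $t<0$. Then $[S(u)U\mathbf 1_I]_\ell\le C\rho^{\theta-n}\Phi$, and the left-hand side vanishes unless $\ell\asymp\rho$. Lemma~\ref{lm:kernel} shows that the upper bound in \eqref{eq:h} holds with
\[
k(t)\defs C\rho(t)^{\theta-2}\int_0^\infty\mathrm e^{-\tau/2}\mc K\Big(\frac\tau{\rho(t)^2}\Big)\Phi(t-\tau)\dd\tau,\qquad\mc K(x)\defs\min\{x^{-\frac12},x^{-\frac N2}\}.
\]
The function $\mc K$ is integrable, and $\Phi\le C\rho^{-2q}$ by \eqref{eq:S}. If $\gamma=0$, then $\theta>2q$ and hence $k=o(1)$, so that we may replace $k$ by $0$.

\emph{Step 4: time averages.} Let $J_t\defs[t-\delta(t),t]\cap[0,\infty)$ and $Q\defs\sup_{t\le T}\delta(t)^{-1}\int_{J_t}\Phi<\infty$. As $\delta(t)\le\delta(t-\tau)\le\mathrm e^{\tau/4}\delta(t)$, Fubini's theorem gives
\begin{align}\label{eq:kQ}
\int_{J_t}k\le C\rho^\theta\delta Q.
\end{align}
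Choose a time-independent cutoff $\zeta$ with $0\le\zeta\le1$, $|\zeta_s|\le C/d$ and support in $[\hs(t)-3d,\hs(t)+6d]$, which equals $1$ on $I$ at all times in $J_t$. By \eqref{eq:w},
\[
\int\zeta S(u)w\dd s=\frac{\mathrm d}{\mathrm dt}\int\zeta w\dd s+\int(\sfa\zeta)_sA(u)\dd s+\int\zeta S(u)h\dd s.
\]
Here $0\le\int\zeta w\le Cd=Cj\delta$. By Jensen's inequality and \eqref{eq:diff}, the second term on the right is at most $C\sfa(\sigma)A(\mu/d)\le j$. By \eqref{eq:jensen} and Step 3, the third is at most $CjZ^{1-q}(1+k)$. Integration over $J_t$ and \eqref{eq:kQ} yield $Q\le C+\frac12Q$. Thus $Q\le C$, and \eqref{eq:k} follows by covering $[t_1,t_2]$ with intervals $J_t$.
\end{proof}

\section{Invariance of the trap: proof of Theorem~\ref{th:main}}\label{sec:main}
The function $\underline w$ is a subsolution only where it is sufficiently large, so we must exclude contact at low mass levels. We begin by showing that the bulk of the mass does not retreat and in fact advances at a definite speed.

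\begin{lemma}\label{lm:persist}
There is a function $\underline\omega$, of the form $c\rho^\nu$ if $\gamma>0$ and $\exp(-C\rho^{6-2n})$ if $\gamma=0$, with the following property. Let the solution be trapped on $[0,T]$, and let $0\le t_0\le t_1\le T$ with $\sigma(t_1)\ge\frac12\sigma(t_0)$. Suppose that $s_0\le2\sigma(t_0)$ and $w(s_0,t_0)\ge\frac\mu2$. Then
\[
s_1\defs s_0+d(t_0)-\underline\omega(t_0)\sigma(t_0)(t_1-t_0)
\]
satisfies $s_1>\sigma(t_1)$ and $w(s_1,t_1)\ge\frac\mu4$.
\end{lemma}
\begin{proof}
Scales without an argument are taken at $t_0$. On $[0,\frac\mu2)$, let $\psi\defs\min\{\psi_1,\psi_2\}$, where
\begin{gather*}
P(\psi_1(y))=64\Lambda\Big(1+\frac yZ\Big)\quad(y\le4Z),\qquad\psi_1(y)=\psi_1(4Z)\Big(\frac y{4Z}\Big)^{\frac1{1-q}}\quad(y\ge4Z),\\
P(\psi_2(y))=\frac\mu{64\sfa(\sigma)}\Big(\frac\mu2-y\Big).
\end{gather*}
Since $\gamma<2(1-q)$, we have $P(\psi_1(\frac\mu4))=o(\Lambda Z^{-2})$, and therefore $\psi=\psi_1$ on $[0,\frac\mu4]$. Let $W'=\psi(W)$ and $W(0)=0$. Then $W<\frac\mu2$ on $[0,\infty)$. By \eqref{eq:diff} if $\gamma>0$, and by $\psi(0)\ge\mathrm e^\Lambda$ if $\gamma=0$, the level $\frac\mu4$ is reached at a point $x_0\le CZ/\psi(0)=o(d)$. We consider
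\[
\varphi(s,t)\defs W(s-\beta(t))\quad(s\ge\beta(t)),\qquad\beta'=-\underline j+Zb(\psi(0))k,\qquad\beta(t_0)=s_0,
\]
where $\underline j\defs c_1Zb(\psi(4Z))$ with a small constant $c_1>0$. We have $\varphi<w$ at $t=t_0$ and at $s=\beta(t)$.

Suppose that a first contact occurs at a time $t\le t_1$ up to which $\beta\ge\frac\sigma4$, and let $y$ be the common value of $\varphi$ and $w$. By \eqref{eq:ends}, $s\le\hs(t)+4d(t)$. Hence $\frac1{16}\le\sfa(s)/\sfa(\sigma)\le2$ and \eqref{eq:h} applies. We have
\[
\mc P\varphi/\varphi_s=-\beta'-b(\psi)E,\qquad E\defs\sfa(s)(P\circ\psi)'(y)+y-h.
\]
If $y\le4Z$, then $E\ge2Z-kZ$. If $y\ge4Z$ and $\psi=\psi_1$, then $E\ge\frac y2-kZ$. In both cases $b(\psi)\le b(\psi(0))$. If $\psi=\psi_2$, then $y\ge\frac\mu4$, and $E\ge\frac y2$ because $h=o(1)$ by \eqref{eq:crude}. Since $yb(\psi(y))\ge cZb(\psi(4Z))$ for $y\ge4Z$, a small choice of $c_1$ gives $\mc P\varphi<0$ in all three cases. This contradicts \eqref{eq:contact}.

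Thus $w(\beta+x_0,t)\ge\frac\mu4$ as long as $\beta\ge\frac\sigma4$. By \eqref{eq:ends}, this forces $\beta+x_0>\sigma(t)\ge\frac\sigma2$, so $\beta$ does not reach $\frac\sigma4$ on $[t_0,t_1]$. If $\gamma>0$, then $Zb(\psi(0))\asymp\underline j\asymp\sigma\rho^\nu$, and \eqref{eq:k} gives
\[
\beta(t_1)\le s_0-\tfrac12\underline j(t_1-t_0)+o(d).
\]
If $\gamma=0$, the same holds as $k\equiv0$, and $\underline j\ge2\sigma\exp(-C\rho^{6-2n})$.
\end{proof}

The feedback law is justified by the next lemma: a mass which sets the trap in motion also attracts the bulk.

\begin{lemma}\label{lm:accrete}
Let $N_0\defs2000/q$. Suppose that the solution is trapped on $[0,t_0+N_0\delta(t_0)]$ and that $w(\hs(t_0),t_0)\ge\frac32Z(t_0)$. Then $w(\hs(t_0)+d(t_0),t_1)\ge\frac\mu2$ for some $t_1\in(t_0,t_0+N_0\delta(t_0)]$.
\end{lemma}
\begin{proof}
Again all scales are taken at $t_0$. Fix $L\ge2$ with $2L^{q-1}N_0\le\frac14$. Choose $f\in C^2([0,5])$ with $f(x)=Lx$ for $x\le\frac9{10L}$, $f'\ge\frac1{100}$ and $f<1$. For $\beta\le s\le\beta+5d$, let
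\[
\varphi\defs\alpha(t)f\Big(\frac{s-\beta(t)}d\Big),\qquad\alpha'=\frac\alpha{2000}\Big(\frac\alpha d\Big)^q,\qquad\beta'=j\,(2L^{q-1}+100k),
\]
with $\alpha(t_0)=\frac32Z$ and $\beta(t_0)=\hs$. By \eqref{eq:scales}, $\alpha$ reaches $\frac34\mu$ at a time $t_1\le t_0+N_0\delta$. By \eqref{eq:k}, $\beta\le\hs+\frac d2$ on $[t_0,t_1]$. We have $\varphi<w$ at $t=t_0$, at $s=\beta$ and, by \eqref{eq:ends}, at $s=\beta+5d$. It remains to check that $\mc P\varphi<0$, where
\[
\varphi_t=\alpha'f-\beta'\varphi_s,\qquad\varphi_s=\frac{\alpha f'}d,\qquad S(\varphi_s)\ge\frac1{200}\Big(\frac\alpha d\Big)^q,\qquad Zb(\varphi_s)\le j(f')^{q-1}.
\]
Where $f\le\frac9{10}$, we have $\varphi_{ss}=0$, $\alpha'f\le S(\varphi_s)\varphi$ and $b(\varphi_s)h<\beta'$, which gives the claim. Where $f\ge\frac9{10}$, \eqref{eq:diff} and $\gamma<2$ show that
\[
\Big|\sfa\frac{P'(\varphi_s)}{\varphi_s}\varphi_{ss}\Big|\le C\frac{\sfa(\sigma)}\alpha\Big(\frac\alpha d\Big)^\gamma=o(\alpha).
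\]
Moreover, $\varphi-\frac{11}{10}Z\ge\frac\alpha6$ and $Zb(\varphi_s)k\le\beta'$. Hence $\mc P\varphi\le\alpha'-\frac\alpha7S(\varphi_s)<0$.

By \eqref{eq:contact}, $w(\beta(t_1)+\frac d2,t_1)\ge\frac9{10}\cdot\frac34\mu\ge\frac\mu2$.
\end{proof}

\begin{lemma}\label{lm:floor}
If the solution is trapped on $[0,T]$, then $w(\hs(T)+3d(T),T)\ge\frac\mu4$.
\end{lemma}
\begin{proof}
Consider the compact set of all $t\ge0$ with $w(\hs(t),t)\ge\frac32Z(t)$ and $t+N_0\delta(t)\le T$. Let $t_0$ be its maximum, or $t_0\defs0$ if it is empty. By Lemma~\ref{lm:accrete} or \eqref{eq:start}, there is $t_1\in[t_0,T]$ with $w(\hs(t_0)+d(t_0),t_1)\ge\frac\mu2$.

If $t\in(t_0,T]$ and $\sigma'(t)\ne0$, then $T-t<N_0\delta(t)\le1$, and hence $T-t\le2N_0\delta(T)$. Therefore $\sigma(t_0)-\sigma(T)=o(d(T))$. Lemma~\ref{lm:persist} on $[t_1,T]$ gives $w(\hs(t_0)+2d(t_0),T)\ge\frac\mu4$, and $\hs(t_0)+2d(t_0)\le\hs(T)+3d(T)$.
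\end{proof}

We can now close the argument.

\begin{lemma}\label{lm:trapped}
If $L_0$ is large and $r_\star$ is small, then the solution is trapped on $[0,T]$ for all $T<\tmax$.
\end{lemma}
\begin{proof}
Otherwise, there is a first time $T>0$ at which equality holds somewhere in \eqref{eq:trap}. The preceding lemmata apply on $[0,T]$. There are three cases.

\emph{Case 1: contact with $\overline w$ in $[0,\sigma)$.} Contact at $r=0$ is impossible, since $U_r(0,T)=0$ and $g'(0)<0$. For $r>0$, we have $\overline w_t\ge0$, $\overline w_s\asymp\rho^{-3/2}$ and
\[
\sfa\overline w_{ss}=s\rho^{-7/2}\Big(n+2-(n+1)\frac\rho r\Big).
\]
Both $\rho^{-3/2}$ and $\rho^{-2-3(\gamma-1)/2}$ are $o(\rho^{2-n})$, the latter because $\gamma-1<\frac{n-4}{n-2}$. Hence \eqref{eq:h} gives
\[
\frac{\mc P\overline w}{sS(\overline w_s)}\ge\frac Z\sigma\Big(\frac12-C\rho^\eta\lambda\Big)+\frac cr\rho^{-1-3(\gamma-1)/2}.
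\]
If the first term is negative, then $r\le\exp(-c\rho^{-\eta})$, and the second term dominates it. Thus $\mc P\overline w>0$, contrary to \eqref{eq:contact}.

\emph{Case 2: contact with $\overline w$ in $[\sigma,\hs]$.} Here $s<\hs$, as $\overline w(\hs)>\mu$. With $y=Y(s)$, Lemma~\ref{lm:profile} yields
\[
\frac{\mc P\overline w}{\overline w_s}\ge\frac{|\sigma'|}n-b(\phi(y))\Big((1+o(1))Z\Psi'(y/Z)+\rho^{n-3/2}+y-h\Big),
\]
where $h\ge(1-o(1))Z$ and $\rho^{n-3/2}=o(Z)$. If $y\le\frac85Z$, the bracket is at most $(-\frac1{10}+o(1))Z$. If $y>\frac85Z$, then $w(\hs,T)>\frac85Z$, so that $|\sigma'|=\omega\sigma$ by \eqref{eq:feedback}, and Lemma~\ref{lm:profile}(i) applies. In both cases $\mc P\overline w>0$, again a contradiction.

\emph{Case 3: contact with $\underline w$.} Here $s<s_R$, as $\underline w(s_R)<\mu$, and $\underline w\ge\frac\mu4$ by Lemma~\ref{lm:floor}. With $x\defs s-\hs-3d$, we write $\underline w_s=\underline u=u_1+u_2$, where
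\[
u_1\defs\frac{1-q}q\Big(\frac jx\Big)^{\frac1q},\qquad u_2\defs j^{\frac1q}L_0\mathrm e^{L_0s},\qquad\underline u_s=-\frac{u_1}{qx}+L_0u_2.
\]
Then $\underline w_t\le C\omega(su_1+\mathrm e^{L_0s_R}u_2)$. If $\underline u\le1$, this is $o(S(\underline u))$. If $\underline u\ge1$, then $x\asymp j\underline u^{-q}$ and $s\le2\sigma$, and $F(x)\le\mu$ gives $\underline u\le Cj^{-1/(1-q)}$. Hence $b(\underline u)\ge cj$, and once more $\underline w_t=o(j)\underline u=o(S(\underline u))$. It therefore suffices to find a positive lower bound, independent of $\rho$, for
\[
E\defs\sfa P'(\underline u)\frac{\underline u_s}{\underline u}+\underline w-h.
\]
If $\underline u\ge1$, then $\sfa P'(\underline u)/x\le C\rho^{2n-2}\underline u^m/j=o(1)$ by \eqref{eq:theta}. If $\underline u\le1$, then $x\ge cj$, and also $x\ge\frac s3$ when $s\ge2\sigma$. In this case $\sfa P'(\underline u)/x\le o(1)+Cs^{1-2/n}$. In view of \eqref{eq:crude}, we can thus fix $s_\star>0$, independent of $L_0$, such that $E\ge\frac\mu8$ if $s\le s_\star$.

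For $s\ge s_\star$ and large $L_0$, we have $u_1\le u_2=o(1)$. Hence $E\ge cL_0-C\ge1$ once $L_0$ is fixed sufficiently large. We arrive at $\mc P\underline w<0$, which contradicts \eqref{eq:contact}.
\end{proof}

The trap keeps the mass away from the origin. To exclude blow-up within the shell, we use the unboundedness of $P$, that is, the one-dimensional condition $m\ge q-1$.

\begin{lemma}\label{lm:global}
We have $\tmax=\infty$ and
\begin{align}\label{eq:sup}
P\big(\|u(\cdot,T)\|_{L^\infty(\Omega)}\big)\le P\big(\|u_0\|_{L^\infty(\Omega)}+C\rho(T)^{-n}\big)+C\rho(T)^{2-2n}\qquad\text{for all }T>0.
\end{align}
\end{lemma}
\begin{proof}
Fix $T<\tmax$ and let $\rho=\rho(T)$. By \eqref{eq:trap} and \eqref{eq:crude}, there is $c_1>0$ such that
\[
w\le c_1\rho^{-n}s,\qquad|w-h|\le c_1\rho^{1-n}s^{1-1/n}\qquad\text{for }t\le T.
\]
Let $L\defs\|u_0\|_{L^\infty(\Omega)}+c_1\rho^{-n}$. With a large constant $c_2$, define $\psi$ on $[0,\mu]$ by
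\[
P(\psi(y))=P(L)+c_2\rho^{2-2n}(\mu^{1/n}-y^{1/n}).
\]
Let $W\colon[0,x_\star]\to[0,\mu]$ be the inverse of $y\mapsto\int_0^y\psi^{-1}$. Then $W(x)\ge Lx$ and $x_\star\le s_R/2$. Suppose that
\[
w(s_2,t)-w(s_1,t)-W(s_2-s_1),\qquad0\le s_2-s_1\le x_\star,\quad t\le T,
\]
has a positive maximum. At a maximum point, $t>0$, $s_1>0$ and $0<s_2-s_1<x_\star$. Put $y\defs W(s_2-s_1)$, so that $y\le c_1\rho^{-n}s_2$.

At $s_1$ we have $w_s=\psi(y)$ and $w_{ss}\ge-W''$. If $s_2<s_R$, then $w_s=\psi(y)$ and $w_{ss}\le W''$ at $s_2$. If $s_2=s_R$, then $w_t(s_2,t)=0$ and $s_1\ge s_2/2$. As $W''<0$, in either case
\begin{align*}
0\le w_t(s_2,t)-w_t(s_1,t)&\le S(\psi(y))\Big(\tfrac14\sfa(s_2)(P\circ\psi)'(y)+2c_1\rho^{1-n}s_2^{1-1/n}\Big)\\
&\le S(\psi(y))\rho^{1-n}s_2^{1-1/n}(2c_1-cc_2).
\end{align*}
This is absurd for large $c_2$. Hence $u\le\psi(0)$, which is \eqref{eq:sup}. As $\sigma(t)\ge\sigma(0)\mathrm e^{-t}$ and $P$ is unbounded, Lemma~\ref{lm:local} gives $\tmax=\infty$.
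\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The solution is global and trapped by Lemmas~\ref{lm:trapped} and~\ref{lm:global}. Lemma~\ref{lm:persist} with $s_0=\hs+4d$ shows that $\sigma$ is halved within time $1/\underline\omega$. By \eqref{eq:feedback}, this takes at least the time $(\ln2)/\omega$. Let $t_i$ be the first time at which $\sigma=2^{-i}\sigma(0)$. For $t\in[t_{i+1},t_{i+2}]$, we obtain
\[
\frac{\ln2}{\omega(t_i)}\le t\le\sum_{l=0}^{i+1}\frac1{\underline\omega(t_l)}\le\frac C{\underline\omega(t_{i+1})}.
\]
Given the forms of $\omega$ and $\underline\omega$, this proves (i). Assertion (ii) follows from \eqref{eq:ends} and $\hs+4d=(1+o(1))\sigma$.

The first limit in (iii) is contained in \eqref{eq:v}. Since $w$ and $h$ are bounded, \eqref{eq:v} and (ii) also yield
\[
\int_\Omega|\nabla v|^2=|B_1|\int_0^{s_R}\frac{(w-h)^2}\sfa\dd s=(1+o(1))\frac{MZ}\sigma,\qquad\int_\Omega uv=(1+o(1))\frac{MZ}\sigma,
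\]
and $\int_\Omega v^2=o(\rho^{2-n})$ by \eqref{eq:crude}. If $\gamma<1$, then $G(u)\le C(1+u)$. If $\gamma\ge1$, we use that $n\gamma<2n-2$. For large $t$, \eqref{eq:sup} then gives $u\le C\rho^{-(2n-2)/\gamma}$, and so
\[
\int_\Omega G(u)\le C\rho^{-(2n-2)(\gamma-1)/\gamma}|\ln\rho|=o(\rho^{2-n}).
\]
As $G\ge0$, in both cases $\mc F(u,v)=-(\frac12+o(1))MZ/\sigma$ as $t\to\infty$.
\end{proof}

\section{Fast collapse beyond the critical line: proof of Theorem~\ref{th:sharp}}\label{sec:sharp}
Let $(u,v)$ be a global solution under the hypotheses of Theorem~\ref{th:sharp}. Constants may now depend on it. Conservation of mass and \eqref{eq:jensen} allow us to apply Lemma~\ref{lm:H} with $\rho=0$ and $\kappa=nq<2$. Thus, at all times,
\begin{align}\label{eq:apriori}
v\le Cr^{2-n},\qquad0\le z\le Cr^2,\qquad z_t\ge-Cr^2,\qquad|h|\le Cr^{2-nq}.
\end{align}
No good upper bound for $z_t$ is available here. We compensate for this by building $z$ into the barrier.

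\begin{lemma}\label{lm:step}
There is $\theta>0$ such that for each $\eps>0$, the following holds for all sufficiently small $\sigma=\rho^n$ and all $t_0\ge0$. If $y_0\defs w(\sigma,t_0)\ge\eps$, then $w(\frac\sigma2,t_0+\frac34\rho^\theta)\ge(1-\rho^\theta)y_0$.
\end{lemma}
\begin{proof}
By the lower bound on $m$, we can fix $\theta\in(0,\min\{q,2-nq\})$ with
\begin{align}\label{eq:theta2}
n-4+3\theta<\frac{m(n-2+\theta)}{1-q}.
\end{align}
With a large constant $L$, we now set
\[
j\defs\rho^{n-\theta},\qquad y_\star\defs\rho^{2-2\theta},\qquad\psi(y)\defs\Big(\frac{y+y_\star}{Lj}\Big)^{\frac1{1-q}},\qquad u_1\defs5\Big(2+\frac1{m'}\Big)\frac{y_0}\sigma.
\]
Then $u_\star\defs\psi(0)\asymp\rho^{-(n-2+\theta)/(1-q)}$ is $o(u_1)$, and $b_0\defs2b(u_\star/2)\asymp\rho^{n-2+\theta}$.

We build a profile $W$ with $W=0$ on $(-\infty,0]$ from three pieces. First, $W'=\psi(W)$ until $W'=u_1$. This piece has length at most $Cy_\star/u_\star=o(\sigma)$ and ends at a level of order $\rho^{nq-\theta}=o(1)$. Next, $W'=u_1$ until $W=\frac{y_0}2$, at a point $x_1$. Finally,
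\[
W'(x)=u_1\Big(1-\frac{x-x_1}l\Big)_+^{1/m'}\quad(x\ge x_1),\qquad l\defs\Big(1+\frac1{m'}\Big)\frac{y_0}{2u_1}\asymp\sigma.
\]
Then $W=y_0$ on $[\frac\sigma9,\infty)$. For $0\le t-t_0\le\frac34\rho^\theta$, let
\[
\varphi(s,t)\defs\alpha(t)W\big(s-\sigma+j(t-t_0)-b_0z(s,t)\big),\qquad\alpha(t)\defs1-(t-t_0).
\]
We have $\varphi<w$ on the parabolic boundary of $\{\frac\sigma4<s<s_R\}$. In this region, $b_0v+b_0z/s\le C\rho^\theta$ by \eqref{eq:apriori}.

At a first contact point we would have $W>0$ and $W'>0$, hence $s\le2\sigma$ and $\frac12W'\le\varphi_s\le W'$. Since $\sfa z_{ss}=h-w$, at this point
\[
\mc P\varphi=-W-\alpha\sfa D(\varphi_s)(1-b_0v)^2W''+\alpha W'\big(j-b_0z_t-\tilde b(w-h)\big),
\]
where $\tilde b\defs(1-b_0v)b(\varphi_s)+b_0D(\varphi_s)$. Note that $b_0\rho^2=o(j)$.

On the first two pieces, $W''\ge0$ and $\frac12(W')^{q-1}\le\tilde b\le b_0$. By \eqref{eq:apriori}, there is $C$ with $\max\{h,0\}\le z_t+C\rho^2$, so that $\tilde bh\le b_0z_t+o(j)$. Thus
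\[
\frac{\mc P\varphi}{\alpha W'}\le2j-\tfrac14(W')^{q-1}W-c\rho^{2n-2}(W')^{m-2}W''.
\]
If $W\ge y_\star$, then $W'\le\psi(W)$ gives $(W')^{q-1}W\ge\frac12Lj$, and $\mc P\varphi<0$ provided $L>16$. If $W\le y_\star$, the last term is of order $\rho^{2n-2}u_\star^m/y_\star$. By \eqref{eq:theta2} this is much larger than $j$, and again $\mc P\varphi<0$.

On the third piece, $W\ge\frac\eps2$, $w-h\ge\frac\eps4$ and $\tilde b\ge c\sigma^{1-q}$, whereas $j-b_0z_t\le2j=o(\sigma^{1-q})$. So the last term in the formula for $\mc P\varphi$ is negative. As $D(\xi)\le\xi^{m'-1}$, we also have
\[
\sfa D(\varphi_s)|W''|\le C\rho^{2n-2}u_1^{m'}/l\le C\rho^{n-2-nm'}=o(1).
\]
Hence $\mc P\varphi<0$ here as well.

By \eqref{eq:contact}, there is no contact. Evaluating $\varphi$ at $s=\frac\sigma2$ and the final time proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
If the claim fails, there are $\eps>0$ and arbitrarily small $\rho_0$ such that $w(\rho_0^n,t_0)\ge2\eps$ for some $t_0$. Put $\rho_i\defs2^{-i/n}\rho_0$ and $t_{i+1}\defs t_i+\frac34\rho_i^\theta$. We take $\rho_0$ so small that Lemma~\ref{lm:step} applies and $\prod_i(1-\rho_i^\theta)\ge\frac12$. By induction, $w(\rho_i^n,t_i)\ge\eps$ for all $i$. Since $(t_i)$ is bounded, this contradicts the boundedness of $u$ on compact time intervals.
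\end{proof}

\end{document}
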